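\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NChow}{\mathrm{NChow}}
\newcommand{\sVect}{\mathrm{sVect}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\Per}{\mathrm{per}}

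\begin{document}

\title[The standard conjectures $C^+$ and $D$ for perfect complexes]
{A direct proof of Tabuada's theorem on the\\ standard conjectures of type $C^+$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A22, 14C15, 14C25, 19D55}

\begin{abstract}
Tabuada proved that a smooth projective scheme satisfies the standard conjecture of type $C^+$, resp.\ $D$, if and only if its dg category of perfect complexes satisfies the noncommutative version of that conjecture. We give a short proof of all four implications which does not compare Chow motives with noncommutative motives. The splitting principle shows that de Rham cohomology and periodic cyclic homology annihilate the same classes in $K_0$, and each conjecture turns out to be a statement about those classes alone.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $k$ is a field of characteristic zero. Let $X$ be a smooth projective $k$-scheme. Among Grothendieck's standard conjectures \cite{Grothendieck}, \cite[\S5]{Andre}, conjecture $C^+(X)$ predicts that the projection onto the even cohomology of $X$ is induced by an algebraic cycle on $X\times X$, and conjecture $D(X)$ predicts that a cycle on $X$ is homologically trivial if and only if it is numerically trivial. Cycles have rational coefficients. As in \cite[\S3]{CD}, cohomology means any of the classical Weil cohomology theories. The choice is immaterial (see \cite[\S3.4]{Andre}), and we take de Rham cohomology.

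Marcolli and Tabuada \cite{MT} attached similar conjectures $C^+_\nc(\cA)$ and $D_\nc(\cA)$ to every smooth proper dg category $\cA$, with $K_0$ in place of cycles and periodic cyclic homology in place of cohomology; see \S\ref{sub:conj}. This note gives a new proof of the following result.

\begin{theorem}[Tabuada {\cite[Thm.~1.1]{CD}}]\label{thm:main}
For every smooth projective $k$-scheme $X$,
\[
C^+(X)\Leftrightarrow C^+_\nc(\perf_\dg(X))
\qquad\text{and}\qquad
D(X)\Leftrightarrow D_\nc(\perf_\dg(X)).
\]
\end{theorem}

Theorem \ref{thm:main} is the basis of the applications in \cite{CD}, notably the invariance of both conjectures under homological projective duality. The two direct implications go back to \cite[Thms.~1.3 and 1.5]{MT}. The converses are obtained in \cite{CD} from three comparisons: a fully faithful tensor functor from the orbit category of Chow motives to noncommutative Chow motives, the agreement of the two realizations on all correspondences under this functor, and the comparison of the numerical quotients. Later accounts, such as \cite{BW,Survey}, quote the theorem from \cite{CD}.

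We use neither these comparisons nor the implications proved in \cite{MT}. The only link we need between the two cohomology theories is the Hochschild--Kostant--Rosenberg (HKR) isomorphism of \emph{vector spaces}, in even degree, together with its naturality for pull-backs. We do not need it to respect Chern characters, products, push-forwards or duality. The proof has three steps.
\begin{itemize}
\item[(i)] The two Chern characters on $K_0(X)_\bbQ$ have the same kernel. By the splitting principle, this comes down to the class of a point in projective space.
\item[(ii)] The two conjectures of type $D$ say that this kernel is the kernel of the Euler pairing.
\item[(iii)] The two conjectures of type $C^+$ say that every class on $X\times X$ is a sum $b+c$ such that a determinant built from $b$ and a permanent built from $c$ lie in this kernel.
\end{itemize}

\begin{remark}[Sources]
Determining a natural additive operation on $K_0$ from its values on line bundles, as in (i), is a classical technique; see for instance \cite{Riou}. Step (ii) is the usual Hirzebruch--Riemann--Roch computation; for the formulation of $D_\nc$ by means of the Euler pairing see \cite{MTK} and \cite[\S1.2]{BW}. Step (iii) is modelled on Kimura's finite-dimensionality \cite{Kimura} and on the known fact that $C^+(X)$ is equivalent to the finite-dimensionality of the homological motive of $X$; see Andr\'e--Kahn \cite[\S9]{AK}. The variant proved here involves only products and pull-backs, so that composition of correspondences never has to be compared with composition of bimodules.
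\end{remark}

\section{Preliminaries}

From now on all schemes are smooth and projective over $k$, and $K(X):=K_0(X)_\bbQ$. We write $\sVect(k)$ for the category of finite dimensional super vector spaces $V=V^+\oplus V^-$, with the Koszul sign rule, and $\pi^+$ for the projector of $V$ onto $V^+$. A \emph{$\otimes$-functor} is a (strong) symmetric monoidal functor.

\subsection{Cycles and de Rham cohomology}\label{sub:cycles}
We use two textbook facts; see \cite[Ex.~15.2.16 and Cor.~15.2.1]{Fulton}. The Chern character $\ch\colon K(X)\to CH^\ast(X)_\bbQ$ is a ring isomorphism which commutes with pull-backs, and $\chi(X,a)=\deg(\ch(a)\cdot\td_X)$ for all $a\in K(X)$.

De Rham cohomology, graded by parity, is a contravariant $\otimes$-functor $H_\dR$ from schemes to $\sVect(k)$. Let $\ch^\dR\colon K(X)\to H^+_\dR(X)$ be the composite of $\ch$ with the cycle class map, and $\ch^\dR_i$ its component in $H^{2i}_\dR(X)$. The image of $\ch^\dR$ is the $\bbQ$-vector space of all cycle classes.

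\subsection{Noncommutative motives}\label{sub:motives}
The following formal properties belong to the setting in which the noncommutative conjectures are stated; see \cite{book,MT}. Each smooth proper dg category $\cA$ has a motive $U(\cA)$ in the rigid symmetric monoidal category $\NChow(k)_\bbQ$. The $\otimes$-functor $U$ inverts Morita equivalences, the unit is $\one=U(k)$, and the dual of $U(\cA)$ is $U(\cA^\op)$. The morphisms $U(\cA)\to U(\cB)$ are the elements of $K_0(\cA^\op\otimes\cB)_\bbQ$, and they compose by tensor product of bimodules. Periodic cyclic homology is a $\bbQ$-linear $\otimes$-functor $HP\colon\NChow(k)_\bbQ\to\sVect(k)$; see \cite[Thm.~9.2]{MT}.

Put $M(X):=U(\perf_\dg(X))$. The external product $\boxtimes$ is a Morita equivalence $\perf_\dg(X)\otimes\perf_\dg(Y)\to\perf_\dg(X\times Y)$ (see \cite[Thm.~1.2]{BFN}), so $M$ is a contravariant $\otimes$-functor on schemes. Dualizing perfect complexes identifies $\perf_\dg(X)$ with its opposite, so $M(X)$ is self-dual. In particular $\Hom(\one,M(X))$ and $\Hom(M(X),\one)$ are both identified with $K(X)$. The composite of $[E]\colon\one\to M(X)$ and $[F]\colon M(X)\to\one$ is the Euler characteristic of $\mathbf{R}\Hom(F^\vee,E)$. By linearity,
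\begin{equation}\label{eq:euler}
b\circ a=\chi(X,a\cdot b)\in\bbQ=\End(\one)
\qquad\text{for }\ \one\xrightarrow{a}M(X)\xrightarrow{b}\one.
\end{equation}

Set $H_\nc(X):=HP(M(X))$, and define $\ch^\nc\colon K(X)\to H^+_\nc(X)$ by $a\mapsto HP(a)(1)$. Then, for both $?=\dR$ and $?=\nc$, we have a $\otimes$-functor $H_?$ and $\bbQ$-linear maps $\ch^?$ which satisfy
\begin{equation}\label{eq:formal}
\ch^?(f^\ast a)=f^\ast\ch^?(a),\qquad \ch^?(a\boxtimes b)=\ch^?(a)\otimes\ch^?(b).
\end{equation}
For $?=\nc$, these identities just say that $HP$ preserves composition and tensor products.

\subsection{The noncommutative standard conjectures}\label{sub:conj}
Conjecture $C^+_\nc(\cA)$ says that the projector $\pi^+$ of $HP(U(\cA))$ equals $HP(e)$ for some $e\in\End(U(\cA))$. A class $a\in K_0(\cA)_\bbQ=\Hom(\one,U(\cA))$ is \emph{homologically trivial} if $HP(a)=0$. It is \emph{numerically trivial} if the scalar $b\circ a$, which is its own trace, vanishes for every $b\colon U(\cA)\to\one$. Conjecture $D_\nc(\cA)$ says that these two conditions are equivalent.

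\subsection{The HKR isomorphism}\label{sub:HKR}
There are isomorphisms of $k$-vector spaces
\begin{equation}\label{eq:HKR}
\theta\colon H^+_\nc(X)\xrightarrow{\ \sim\ }H^+_\dR(X)=\textstyle\bigoplus_i H^{2i}_\dR(X)
\end{equation}
which commute with pull-backs. They come from the natural map of mixed complexes $a_0\otimes\cdots\otimes a_n\mapsto\frac{1}{n!}a_0\,da_1\wedge\cdots\wedge da_n$. See \cite[\S3.4 and \S5.1]{Loday} for smooth algebras, \cite{Weibel} for schemes, and \cite[Thm.~5.2]{Keller} for the passage from a scheme to its perfect complexes.

\section{Proof of Theorem \ref{thm:main}}

\subsection{The kernel of the Chern character}

\begin{proposition}\label{prop:kernel}
For every scheme $X$, the maps $\ch^\dR$ and $\ch^\nc$ have the same kernel in $K(X)$.
\end{proposition}

\begin{proof}
Let $t:=\theta\circ\ch^\nc$. It suffices to find nonzero constants $\lambda_0,\lambda_1,\ldots\in k$ such that
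\begin{equation}\label{eq:lambda}
t(a)=\textstyle\sum_i\lambda_i\,\ch^\dR_i(a)\qquad\text{for all $X$ and all $a\in K(X)$.}
\end{equation}
In $H_\dR(\bbP^m)=k[h]/(h^{m+1})$, with $h$ the hyperplane class, write $t(\cO(1))=\sum_{i\le m}\lambda_ih^i/i!$. Restriction to linear subspaces shows that $\lambda_i$ is independent of $m\geq i$.

Both sides of \eqref{eq:lambda} are $\bbQ$-linear and commute with pull-backs, so we may assume that $X$ is connected, of dimension $d$. The two sides agree on $\cO(1)$, hence on every globally generated line bundle. Given any line bundle $L$, choose a very ample $N$ with $L\otimes N$ globally generated. The class $[L](1-[N])^{d+1}$ vanishes, since its Chern character does. Thus $[L]$ is a linear combination of the classes of the globally generated bundles $L\otimes N^{\otimes j}$, $j\ge1$, and \eqref{eq:lambda} holds for $L$. Finally, the class of a vector bundle becomes a sum of line bundles on its flag bundle, and pull-back to the flag bundle is injective on $H_\dR$. Since vector bundles span $K(X)$, this proves \eqref{eq:lambda}.

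To see that $\lambda_m\neq0$, let $x$ be a rational point of $\bbP^m$. We have $\ch^\dR(\cO_x)=h^m$, so $t(\cO_x)=\lambda_mh^m$. By \eqref{eq:euler}, the morphism $[\cO_x]\colon\one\to M(\bbP^m)$ has the left inverse $[\cO]$, because $\chi(\bbP^m,\cO_x)=1$. Hence $HP([\cO_x])\neq0$, that is, $t(\cO_x)\ne0$.
\end{proof}

\subsection{Type $D$}
Let $a\in K(X)$. By \eqref{eq:euler} and \S\ref{sub:cycles},
\[
b\circ a=\deg\bigl(\ch(a)\cdot\ch(b)\cdot\td_X\bigr)\qquad\text{for all }b\in K(X).
\]
As $\td_X$ is invertible, $\ch(b)\cdot\td_X$ runs through all of $CH^\ast(X)_\bbQ$. So $a$ is numerically trivial if and only if the cycle $\ch(a)$ is. By Proposition \ref{prop:kernel}, $a$ is homologically trivial if and only if $\ch(a)$ is. Since $\ch$ is bijective, $D(X)\Leftrightarrow D_\nc(\perf_\dg(X))$.

\subsection{Type $C^+$}
We first detect parity by means of permutations. Consider the elements $s_+:=\sum_\sigma\mathrm{sgn}(\sigma)\sigma$ and $s_-:=\sum_\sigma\sigma$ of the group ring of the symmetric group $S_n$. They act on $V^{\otimes n}$ for every $V\in\sVect(k)$. We identify $(V\otimes V)^{\otimes n}$ with $V^{\otimes n}\otimes V^{\otimes n}$ using the symmetry of $\sVect(k)$.

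\begin{lemma}\label{lem:parity}
Let $v\in V\otimes V$ be even, $n>\dim_kV$, and $\epsilon\in\{+,-\}$. Then $v\in V^\epsilon\otimes V^\epsilon$ if and only if $(s_\epsilon\otimes\id)(v^{\otimes n})=0$.
\end{lemma}

\begin{proof}
Write $v=\sum_ix_i\otimes y_i$, where $(y_i)$ is a homogeneous basis of $V$ and $x_i$ has the parity of $y_i$. The tensors $y_{i_1}\otimes\cdots\otimes y_{i_n}$ are linearly independent, so $(s_\epsilon\otimes\id)(v^{\otimes n})=0$ if and only if $s_\epsilon$ kills every $x_{i_1}\otimes\cdots\otimes x_{i_n}$. If $v\in V^\epsilon\otimes V^\epsilon$, then all $x_i$ lie in $V^\epsilon$. By the sign rule, $s_\epsilon$ acts on $(V^\epsilon)^{\otimes n}$ as the ordinary antisymmetrizer, which is zero since $n>\dim_k V$. If $v\notin V^\epsilon\otimes V^\epsilon$, then some $x_i\neq0$ has the opposite parity, and $s_\epsilon(x_i^{\otimes n})=n!\,x_i^{\otimes n}\ne0$.
\end{proof}

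Let $p_{ij}\colon X^n\times X^n\to X\times X$ be the projection $(x,y)\mapsto(x_i,y_j)$. For $a\in K(X\times X)$, let $\Det_n(a)$ and $\Per_n(a)$ be the determinant and the permanent of the $n\times n$ matrix $(p_{ij}^\ast a)$ over the commutative ring $K(X^n\times X^n)$.

\begin{proposition}\label{prop:criterion}
Let $?=\dR$, resp.\ $?=\nc$, and let $n>\dim_kH_?(X)$. Then $C^+(X)$, resp.\ $C^+_\nc(\perf_\dg(X))$, holds if and only if every $a\in K(X\times X)$ can be written as $a=b+c$ with $\Det_n(b)$ and $\Per_n(c)$ in the kernel of $\ch^?$.
\end{proposition}

\begin{proof}
Let $V:=H_?(X)$, and let $A\subseteq V\otimes V$ be the image of $K(X\times X)$ under $\ch^?$. Let $R\subseteq\End_k(V)$ be the unital ring of endomorphisms induced by cycles\footnote{We allow cycles of mixed codimension. This does not affect $C^+(X)$: if a correspondence induces $\pi^+$, so does its component of degree zero.} on $X\times X$, resp.\ by endomorphisms of $M(X)$. In either case the conjecture reads $\pi^+\in R$.

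There is a perfect pairing $\langle-,-\rangle$ on $V$ such that the isomorphism
\[
\phi\colon V\otimes V\longrightarrow\End_k(V),\qquad x\otimes y\mapsto\langle-,x\rangle\,y
\]
maps $A$ onto $R$. For $?=\dR$, take the Poincar\'e pairing; then $\phi$ is the usual action of correspondences. For $?=\nc$, take $HP(\mathrm{ev})$, where $\mathrm{ev}\colon M(X)\otimes M(X)\to\one$ is a self-duality. Indeed, $a\mapsto(\mathrm{ev}\otimes\id)\circ(\id\otimes a)$ is then a bijection from $K(X\times X)=\Hom(\one,M(X)\otimes M(X))$ to $\End(M(X))$, and the $\otimes$-functor $HP$ turns this formula into $\phi$.

Since $R$ is a unital ring, $\pi^+\in R$ if and only if $\pi^+R\subseteq R$. Under $\phi$, this becomes $(\id\otimes\pi^+)(A)\subseteq A$. Now $A$ lies in the even part $(V^+\otimes V^+)\oplus(V^-\otimes V^-)$, on which $\id\otimes\pi^+$ is the projection to the first summand. So the conjecture holds if and only if every $a\in K(X\times X)$ can be written as $b+c$ with
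\begin{equation}\label{eq:split}
\ch^?(b)\in V^+\otimes V^+\qquad\text{and}\qquad\ch^?(c)\in V^-\otimes V^-.
\end{equation}
The diagonal term $\prod_ip_{ii}^\ast b$ of $\Det_n(b)$ is $b^{\boxtimes n}$, viewed on $X^n\times X^n\simeq(X\times X)^n$. The other monomials are its pull-backs under the permutations of the first $n$ factors. The same goes for $\Per_n(c)$. Hence \eqref{eq:formal} gives
\[
\ch^?(\Det_n(b))=(s_+\otimes\id)\bigl(\ch^?(b)^{\otimes n}\bigr),\qquad
\ch^?(\Per_n(c))=(s_-\otimes\id)\bigl(\ch^?(c)^{\otimes n}\bigr).
\]
By Lemma \ref{lem:parity}, these two classes vanish if and only if \eqref{eq:split} holds.
\end{proof}

Choose $n$ larger than both $\dim_kH_\dR(X)$ and $\dim_kH_\nc(X)$. By Proposition \ref{prop:kernel}, applied to $X^n\times X^n$, the condition in Proposition \ref{prop:criterion} is the same for $?=\dR$ and for $?=\nc$. Therefore $C^+(X)\Leftrightarrow C^+_\nc(\perf_\dg(X))$, and Theorem \ref{thm:main} is proved.\qed

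\end{document}
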